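# Hitting minors on bounded treewidth graphs: the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** $\mathcal F$-M-Deletion asks for a cheapest set of vertices whose removal leaves no member of a fixed finite collection $\mathcal F$ as a minor. On a tree decomposition of width $w$, it is known to be solvable in time $w^{cw}\cdot n$, where $c$ depends on $\mathcal F$. We study the best value of $c$. We first show that time $2^{O(w)}\cdot w!\cdot n$ suffices for every $\mathcal F$. We then assign to each $\mathcal F$ an index $r\in\{1,2,\dots,\infty\}$ and prove that, under the Primal Pathwidth SETH, the optimal exponent of the weighted problem on path decompositions is exactly $1-1/r$. When $r=\infty$, the exponent is $1$ for both treewidth and pathwidth, even without weights. This case includes Vertex Planarization and all single connected graphs outside one explicit family. For it we also prove unconditionally that the pathwidth exponent equals that of 3-SAT. Finally, for $r\ge2$, the assumption $\mathsf{FPT}\neq\mathsf{W[1]}$ already rules out time $2^{o(w\log w)}\cdot n^{O(1)}$.

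**Keywords:** parameterized complexity; graph minors; treewidth; pathwidth; dynamic programming; covering graphs.

## 1 Introduction

Fix a finite non-empty collection $\mathcal F$ of non-empty graphs, and let $\mathcal G$ be the class of graphs with no minor in $\mathcal F$. An instance of $\mathcal F$-M-Deletion is an $n$-vertex graph $G$ with a budget, and the task is to reach $\mathcal G$ by deleting vertices within that budget. We allow vertex weights in $\{1,\dots,n\}$, and we assume that a tree or path decomposition of width $w$ is supplied.

Baste, Sau, and Thilikos [4–7] asked for the smallest function $f_{\mathcal F}$ such that this problem can be solved in time $f_{\mathcal F}(w)\cdot n^{O(1)}$. They proved that $f_{\mathcal F}(w)=2^{O(w\log w)}$ for every $\mathcal F$ [7], with a hidden constant that comes from the Flat Wall Theorem and grows with $\mathcal F$. Under the Exponential Time Hypothesis (ETH), they proved lower bounds $2^{\Omega(w\log w)}$ for many collections of connected graphs [6], and decided which single connected graphs allow time $2^{O(w)}\cdot n^{O(1)}$ [5, 6]. The corresponding bounds for Vertex Planarization are due to Jansen, Lokshtanov, and Saurabh [15] and to Pilipczuk [21].

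Where these bounds match, they determine $f_{\mathcal F}$ only up to an unspecified power. The lower bounds also depend on the ETH, which recent work no longer takes for granted [19, 24].

**Our results and techniques.** The leading term of the exponent can be made independent of $\mathcal F$.

**Theorem 1.** *For every $\mathcal F$, $\mathcal F$-M-Deletion can be solved in time $2^{O(w)}\cdot w!\cdot n$ on tree decompositions.*

To see when one can do better, cut a connected graph into two connected halves that meet in $k$ independent vertices. There are $N!^{k-1}$ ways to attach $N$ left halves to a separator with $w=kN$ vertices, and the same holds for the right halves. Suppose that membership in $\mathcal G$ detects whether the two sides made the same choice. Then the separator carries about $(1-1/k)\,w\log w$ bits. The *index* $r$ of $\mathcal F$, defined in Section 2, is essentially the largest $k$ for which this happens. Throughout, we write
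$$\rho=1-1/r,\qquad\text{with }\rho=1\text{ if }r=\infty .$$

**Theorem 2.** *For every $\mathcal F$, $\mathcal F$-M-Deletion can be solved in time $2^{O(w)}\cdot w^{\rho w}\cdot n^{O(1)}$ on path decompositions. If $r\in\{1,\infty\}$, the same holds on tree decompositions.*

Let $\gamma\le1$ be the infimum of all $c$ such that 3-SAT can be solved in time $2^{cp}|\varphi|^{O(1)}$, given a path decomposition of width $p$ of the primal graph of $\varphi$. The *Primal Pathwidth SETH* (pw-SETH) of Lampis [16] states that $\gamma=1$. We call $\mathcal F$ *connected* if all its members are connected.

**Theorem 3.** *Let $r\geq2$. The following hold for $\mathcal F$-M-Deletion, even on path decompositions.*

* *(a) If it can be solved in time $w^{cw}\cdot n^{O(1)}$, then $c\ge\rho\gamma$. In particular, $c\geq\rho$ under the pw-SETH.*
* *(b) Unless $\mathsf{FPT}=\mathsf{W[1]}$, it cannot be solved in time $2^{o(w\log w)}\cdot n^{O(1)}$.*

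*Both statements hold for unit weights if $\mathcal F$ is connected or $7\le r\le\infty$.*

In (b), the little-$o$ is effective: the saving in the exponent is a computable, non-decreasing, unbounded factor. For infinite index, (a) is tight whatever the value of $\gamma$.

**Theorem 4.** *Let $r=\infty$. With or without weights, $\gamma$ is the infimum of all $c$ such that $\mathcal F$-M-Deletion can be solved in time $w^{cw}\cdot n^{O(1)}$ on path decompositions.*

Infinite index is the usual case. Let $\mathsf{banner}_s$ be a $4$-cycle with $s$ pendant edges at one vertex.

**Corollary 1.** *The index is infinite for the following classes:*

* *outerplanar graphs, and graphs embeddable in any fixed surface;*
* *graphs of treewidth at most $\eta$, of pathwidth at most $\eta$, or of treedepth at most $\eta+1$, for any $\eta\ge2$;*
* *$H$-minor-free graphs, where $H$ is connected and is not a minor of any $\mathsf{banner}_s$.*

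*Hence, under the pw-SETH, the optimal running time of unweighted deletion to these classes is $w^{(1\pm o(1))w}\cdot n^{O(1)}$, on tree decompositions as well as on path decompositions.*

*Every finite index also occurs: graphs whose components have at most $r+2$ vertices give index $r$.*

Theorem 1 combines the linear-size representatives of [7] with the fact that minor-closed classes contain few graphs. The same fact yields the codes behind Theorem 3 for infinite index. Most of the work goes into Theorem 2. By iterating covering constructions, we show that a component that would need too much memory has the shape of a ring, and that $\mathcal G$ cannot detect how such rings are closed. The algorithm cuts these rings open and then guesses a tree decomposition of the solution, of which it remembers only a small part at any time.

**Related work and discussion.** Testing equality of permutations by short cycles goes back to Cygan et al. [12], and was developed in [6, 9, 21]. Our padded columns adapt those of [6, 9], and the grouping of variables follows [18]. Molter [19] derived superexponential lower bounds from $\mathsf{FPT}\neq\mathsf{W[1]}$, for instance for Cycle Packing, and Theorem 3(b) follows his approach. Encoding a dynamic program as a formula of small width is an idea from [14, 16].

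Byun and Matsubayashi [10] obtained a tight leading constant for directed disjoint paths under the SETH. Lee, Sharma, and Wiederrecht [17] extended the ETH lower bound for hitting paths on at least six vertices to more restrictive parameters.

The classification has two gaps. For $2\le r<\infty$, our exponent is tight for pathwidth, while for treewidth we only place it in $[\rho,1]$. For disconnected collections with $2\le r\le6$, our lower bounds may use a constant number of undeletable vertices.

**Organization of the paper.** Section 2 defines the index. Section 3 proves Theorem 1. Sections 4 and 5 give the structure theory and the algorithm for finite index. Section 6 contains the lower bounds, and Section 7 lists open problems.

## 2 Preliminaries

Hidden constants depend on $\mathcal F$, and algorithms may contain finite tables that depend on $\mathcal F$. If $\mathcal G$ is finite, the problem is polynomial and we set $r=1$. From now on $\mathcal G$ is infinite, so it contains all edgeless graphs. Our algorithms look for a heaviest set $Y$ with $G[Y]\in\mathcal G$.

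**Graphs.** We write $\mathrm{cc}(G)$ for the number of components of $G$. A vertex set is *connected* if it induces a non-empty connected graph. A *block* is a bridge or a maximal 2-connected subgraph, and it is *big* if it has at least four vertices. Every big block contains a cycle of length at least four, and every other block is a clique. The *flower* $F_k$ consists of $k$ four-cycles sharing one vertex. Input decompositions $(\mathcal T,\chi)$ are taken to be nice, with empty root and leaf bags.

**Boundaried graphs.** A *boundaried graph* has a set of named vertices, its *boundary*. Two boundaried graphs are *compatible* if they have the same boundary and induce the same graph on it. In that case $\oplus$ denotes gluing along the boundary. Compatible graphs $G_1,G_2$ have the same *type* if
$$G_1\oplus G'\in\mathcal G\iff G_2\oplus G'\in\mathcal G$$
for every compatible $G'$.

**Known results.** We use the following.

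* **(K1)** There is a constant $c_0$ such that every graph of $\mathcal G$ with $t$ boundary vertices has the same type as a graph with at most $c_0(t+1)$ vertices. This follows from the bound on representatives in [7]. In particular, there are finitely many types for each $t$.
* **(K2)** A proper minor-closed class has $2^{O(t)}$ unlabelled graphs on at most $t$ vertices ([2]; see [20] for the labelled version), each with $O(t)$ edges. They can be listed in time $2^{O(t)}$ by adding one vertex at a time and removing duplicates with canonical labelling [3].
* **(K3)** Every antichain in the minor order is finite [23]. Graphs excluding a fixed planar minor have bounded treewidth. In a graph of bounded treewidth, a family of connected subgraphs without $j$ disjoint members can be hit by $O(j)$ vertices [22].
* **(K4)** Given a set $\mathcal A$ of weighted partitions of a set $U$, one can find in time $|\mathcal A|\cdot2^{O(|U|)}$ a subset of size at most $2^{|U|}$ with the following property. For every partition $\pi$ of $U$, the best weight of a member whose join with $\pi$ is $\{U\}$ is unchanged [8].
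* **(K5)** Containing a fixed minor is expressible in monadic second-order logic (MSO). For bounded quantifier rank, boundary size, and number of vertex labels, there are finitely many MSO theories. The theory of a graph obtained by gluing, or by forgetting boundary vertices, is determined by the theories of the parts [11].

**Splits.** A *split* of a connected graph $C$ is a pair $(A,B)$ of connected sets such that $A\cup B=V(C)$ and no edge joins $A\setminus B$ to $B\setminus A$. Its *separator* is $S=A\cap B$, and its *order* is $\mathrm{cc}(C[S])$. (This is an analogue of the degree of multicoherence in topology.) The split is *simple* if $S$ is independent. Contracting the components of $C[S]$ turns any split into a simple split of the same order.

The graph $K_{2,k}$ has a simple split of order $k$. The flower $F_k$ has one of order $k+1$, whose separator consists of the centre and the $k$ vertices opposite to it. A chain of $k$ four-cycles glued at opposite vertices also has one of order $k+1$.

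**Gadgets and lifts.** A *gadget* is a graph $X$ with a *kernel* $Z\subseteq V(X)$ such that the *body* $C=X-Z$ is non-empty and connected. Let $X^j$ consist of $j$ copies of $X$ glued along $Z$. The gadget is *abundant* if $X^j\in\mathcal G$ for all $j$. We regard a connected graph as a gadget with empty kernel. Every connected minor of the body of an abundant gadget is an abundant graph.

Let $(A,B)$ be a simple split of $C$ with separator $S$, and let $N\geq1$. The elements of $S\times[N]$ are *terminals*. An *arrangement* is a partition of the terminals into $N$ parts, each containing one terminal from every set $\{s\}\times[N]$. There are $N!^{|S|-1}$ arrangements.

For arrangements $\alpha,\alpha'$, the *lift* $X(\alpha,\alpha')$ has a copy of $X[A\cup Z]$ for each part of $\alpha$ and a copy of $X[B\cup Z]$ for each part of $\alpha'$. All copies share $Z$, and in each copy $S$ is identified with the corresponding part. Thus $X(\alpha,\alpha)=X^N$.

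The *pattern* of the lift is the bipartite multigraph with a node for each copy and an edge for each terminal, joining the two copies that contain it. The lift is *proper* if $N\ge2$ and its pattern is connected. It is then a gadget with kernel $Z$. A simple split of the body of an abundant gadget is *rigid* if none of its proper lifts is abundant.

**The index.** If abundant graphs have splits of unbounded order, then $r=\infty$. Otherwise, $r$ is the largest order of a rigid split of an abundant gadget. The trivial split of $K_1$ is rigid, so $r\ge1$.

We close with a pumping lemma. Let $G\in\mathcal G$ and $Z\subseteq V(G)$, and let $\nu$ be the number of types with boundary $Z$. The type of a component $C$ of $G-Z$ is the type of $G[V(C)\cup Z]$. We call $C$ *frequent* if more than $\nu$ components have its type.

**Lemma 1.** *At most $\nu^2$ components of $G-Z$ are not frequent. If $C$ is frequent, then $G$ with kernel $V(G)\setminus V(C)$ is abundant, and hence so is $G[V(C)\cup Z]$ with kernel $Z$.*

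*Proof.* The first claim is immediate. Among the gluings of $1,\dots,\nu+1$ copies of $C$ along $Z$, two have the same type, say those with $a<b$ copies. As $G-Z$ has at least $a$ components of the type of $C$, adding any multiple of $b-a$ copies of $C$ preserves the type of $G$. The lemma follows because $\mathcal G$ is closed under subgraphs. ∎

## 3 A factorial algorithm for any $\mathcal F$

**Lemma 2.** *There are a constant $c_1$ and a polynomial-time algorithm that replaces a graph of $\mathcal G$ with $t$ boundary vertices by a graph of the same type with at most $c_1(t+1)$ vertices.*

*Proof.* Let the graph have $m$ vertices, and let $d$ be a large constant. By recursive use of the separator theorem [1, 13], the graph is a union of $O(1+m/d)$ induced subgraphs, called regions, with at most $d$ vertices each. Moreover, the numbers of vertices that the regions share with other regions add up to $O(m/\sqrt d)$.

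The boundary of a region consists of its shared vertices and its original boundary vertices. If every region satisfies the size bound in (K1), then
$$m\le c_0\bigl(t+O(1+m/\sqrt d)\bigr),$$
so $m=O(t+1)$ for large $d$. Otherwise, some region can be replaced by a smaller graph of the same type, which preserves the type of the whole graph. We find such a replacement by trying all sets of at most $d$ vertices, and repeat. ∎

*Proof of Theorem 1.* At a node $x$ of $\mathcal T$ we store weighted graphs of $\mathcal G$ with boundary $S\subseteq\chi(x)$ and at most $c_1(w+2)$ vertices. Among graphs that are isomorphic as boundaried graphs, we keep a heaviest one. By (K2), the table has $2^{O(w)}w!$ entries.

A *partial solution* is a set $Y$ of vertices introduced at or below $x$ with $G[Y]\in\mathcal G$. Its boundary is $Y\cap\chi(x)$. We maintain two properties: every entry has the type and weight of some partial solution, and every partial solution has an entry of the same type and at least the same weight.

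At an introduce or forget node, each entry produces at most two graphs. We discard those outside $\mathcal G$ and apply Lemma 2 to the others.

At a join node, only pairs of entries with $G_1\oplus G_2\in\mathcal G$ matter. Such a pair is determined by three objects:

* an unlabelled graph of $\mathcal G$ with $O(w)$ vertices;
* a partition of its vertices into a boundary and two interiors;
* an injection of the boundary into $\chi(x)$.

By (K2), all these pairs can be listed in time $2^{O(w)}w!$. For each pair we look up the two weights, add them counting the boundary once, and apply Lemma 2 to $G_1\oplus G_2$. All three operations respect types, so both properties are maintained. ∎

## 4 The structure of collections of finite index

In this section and the next, $r<\infty$ and $R$ is the largest order of a split of an abundant graph.

### 4.1 Thin graphs

A graph is *thin* if none of its connected minors has a split of order greater than $R$. Thin graphs form a proper minor-closed class that is closed under disjoint union. Bodies of abundant gadgets are thin.

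**Lemma 3.** *Let $H$ be thin.*

* *(a) If $U$ and $W$ are disjoint connected sets, then $|N(U)\cap W|\le2R$.*
* *(b) Every vertex lies in fewer than $R$ big blocks and has at most $2R$ neighbours in each.*
* *(c) If $H$ is connected, then $O(1)$ vertices hit all cycles of length at least eight.*

*Proof.* (a) Contract $U$ to a vertex $u$. One colour class of a spanning tree of $H[W]$ contains a set $S$ of at least half of the neighbours of $u$ in $W$. Keep only this tree and the edges from $u$ to $S$. Then $(S\cup\{u\},W)$ is a split of order $|S|$.

(b) If $R$ big blocks share a vertex, then $F_R$ is a minor of $H$. For a vertex $v$ in a big block $Q$, apply (a) to $\{v\}$ and $V(Q)\setminus\{v\}$.

(c) By (K3), it suffices to exclude $2R$ disjoint such cycles. Suppose they exist, and connect them by a minimal forest. Contracting the cycles gives a tree whose leaves are cycles, so at least $R$ of the cycles have degree at most two in this tree. In each of these, contract the shorter arc between its attachments, which leaves a cycle of length at least four. Contracting the forest and the other cycles now gives an $F_R$ minor, a contradiction. ∎

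The *defect* of a finite vertex set $S$ in a graph $P$ is
$$\delta_P(S)=\sum_Q\bigl(\mathrm{cc}(Q[S\cap V(Q)])-1\bigr),$$
where $Q$ ranges over the blocks of $P$ that meet $S$. Only big blocks contribute.

Let $A$ and $B$ be connected sets of $P$ with $S=A\cap B\ne\emptyset$. Every cut vertex that separates two vertices of $S$ belongs to both $A$ and $B$. Hence $P[S]$ becomes connected once its components are joined within each block, and therefore
$$\mathrm{cc}(P[S])-1\le\delta_P(S).\tag{1}$$

### 4.2 Splits that are not rigid

To *open* a graph at a vertex $v$, replace $v$ by two *ends* $v^-,v^+$ and give each edge at $v$ to exactly one of them. When we open the body of a gadget, both ends inherit the neighbours of $v$ in the kernel.

A *ring* is formed from a cyclic sequence of connected graphs with two ends each, by identifying the positive end of each graph with the negative end of the next. The kernel is shared. Contracting one member of a ring gives a supergraph of the ring without that member.

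**Lemma 4.** *Let $X$ be an abundant gadget with kernel $Z$, and let its body $C$ have a simple split with separator $S$ of size $k\geq2$. Suppose that no abundant gadget with kernel $Z$ has a rigid split of order $k$. Then $C$ can be opened at one vertex into a connected graph $P$ with the following properties.*

* *(a) Every ring of copies of $P$ is abundant with kernel $Z$.*
* *(b) If $P$ has a big block, then $r\ge3$. For every $U\subseteq V(C)$, the corresponding set $\hat U\subseteq V(P)$ satisfies $\delta_P(\hat U)\le\rho|U|$.*
* *(c) We have $k\le6$, and $k=2$ if $P$ has no big block. If $k=6$, then $C$ has a simple split of order four whose separator avoids $S$.*

*Proof.* Let $(A,B)$ be the given split.

*Step 1: long cyclic lifts.* Since the split is not rigid, it has an abundant proper lift $X_1$. Given an abundant proper lift $X_j$ with pattern $I_j$, choose a node whose removal leaves $I_j$ connected. The copy at this node and the union of all other copies form a simple split of order $k$ of the body of $X_j$. This split is not rigid either, so it has an abundant proper lift $X_{j+1}$. The graph $X_{j+1}$ is again a lift of $X$ along $(A,B)$, and its pattern $I_{j+1}$ is a connected covering graph of $I_j$ with at least two sheets.

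Let $\bar I_j$ be the simple graph underlying $I_j$. Its degrees lie between $2$ and $k$, since $I_j$ is connected, $k$-regular, and has at least four nodes.

An induced cycle of $\bar I_j$ has length at least four. The union of the corresponding copies of $A$ and $B$ contains a cycle that winds around it. This cycle contains at least four terminals, and terminals are pairwise non-adjacent, so its length is at least eight. Each vertex of the body lies in at most two copies. By Lemma 3(c), $\bar I_j$ therefore has a feedback vertex set of bounded size. Given the bounds on its degrees, it has a bounded number of nodes of degree at least three.

The number of such nodes at least doubles from $\bar I_j$ to $\bar I_{j+1}$, so it is always zero. Thus every $\bar I_j$ is a cycle. Along this cycle, consecutive copies alternately share a copy of some non-empty set $L\subsetneq S$ and a copy of $S\setminus L$. Fix a set $L$ that occurs for infinitely many $j$.

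*Step 2: the opening.* Let $\tilde C$ be the two-way infinite chain $\dots,A_0,B_0,A_1,B_1,\dots$ of copies of $C[A]$ and $C[B]$, where $A_i\cap B_i$ is a copy of $L$ and $B_i\cap A_{i+1}$ is a copy of $S\setminus L$. By Step 1, every finite subgraph of $\tilde C$ is thin. The shift $\sigma$ acts freely on $\tilde C$, with quotient $C$.

Two disjoint paths from $A_0$ to $A_{2R}$ would be linked inside each of $A_0,\dots,A_{2R}$, contrary to Lemma 3(a). By Menger's theorem, some vertex $v_0$ separates the two infinite directions of $\tilde C$. So does every $v_i=\sigma^i(v_0)$.

These vertices occur in the same order on all two-way infinite paths from left to right. Since $\sigma$ preserves that order, it is the order of the indices. The $v_i$ are pairwise non-adjacent, because they project to one vertex $v$ of $C$. Each component of $\tilde C-\{v_i:i\in\mathbb Z\}$ has all its neighbours in some pair $\{v_i,v_{i+1}\}$, as otherwise some $v_i$ could be bypassed. Assign the component to the least index of a neighbour.

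Let $P$ be induced by $v_0$, $v_1$, and the components assigned to $0$. Then $P$ is a connected opening of $C$ at $v$, and $\tilde C$ is the chain of its translates. The lifts from Step 1 are thus arbitrarily long rings of copies of $P$. Shorter rings are minors of these with the kernel fixed, which proves (a).

*Step 3: big blocks.* Let $Q$ be a big block of $P$. Its *gates* $x$ and $y$ are its vertices closest to $v_0$ and $v_1$. Arbitrarily long chains of copies of $Q$, glued at the gates, are minors of $\tilde C$ and hence thin.

By Lemma 3(b), $x\ne y$. Also, $Q$ has no two internally disjoint $x$–$y$ paths of length at least two, since these would give long chains of four-cycles glued at opposite vertices. As $Q$ is 2-connected, it follows that $xy$ is an edge and that $Q-\{x,y\}$ is connected. Hence $Q/xy$ is 2-connected. Contracting all copies of $xy$ in a chain and using Lemma 3(b) shows that $Q/xy$ is a triangle. So $Q$ consists of two adjacent gates and two adjacent *inner* vertices.

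In particular, all big blocks lie along the two-way infinite path of the block tree of $\tilde C$. An inner vertex lies in just one big block, and a gate lies in at most two. A big block contributes at most one to the defect of a set, and only if the set contains both a gate and an inner vertex of that block. A set of defect $d$ therefore contains at least $d$ inner vertices and at least $d/2$ gates. This gives
$$\delta_{\tilde C}(U)\le\tfrac23|U|.\tag{2}$$
Each end of $P$ lies in at most one big block of $P$, and only as a gate. So the same count gives $\delta_P(\hat U)\le\frac23|U|$ for $U\subseteq V(C)$.

If $P$ has no big block, all defects are zero and (b) holds. Otherwise, $F_2$ is a minor of a long ring and hence abundant. Let $j\geq2$ be largest such that $F_j$ is abundant. A proper lift of the split of $F_j$ described in Section 2 is a connected $2j$-regular multigraph on $N\geq 2$ vertices, with each edge subdivided three times. Contracting a spanning tree of this multigraph leaves a flower with $Nj-N+1>j$ petals. So this split is rigid. Hence $r\ge3$ and $\rho\ge\frac23$, which proves (b).

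*Step 4: the order.* Identify $L$ with $A_0\cap B_0$. By (1) and (2),
$$|L|-1\le\delta_{\tilde C}(L)\le\tfrac23|L|.$$
Thus $|L|\le3$, and $|L|=1$ if there is no big block. The same holds for $S\setminus L$. This proves the first sentence of (c).

Let $k=6$. Then $|L|=3$ and $\delta_{\tilde C}(L)=2$. So $L$ consists of a common gate $u$ of two big blocks $Q,Q'$ and one inner vertex of each. Both $A_0$ and $B_0$ connect $u$ to these inner vertices, necessarily within the respective blocks. It follows that $u$ has exactly two neighbours in each of $Q$ and $Q'$, one in $A_0$ and one in $B_0$. None of them is a terminal.

These four neighbours project to a set $S'\subseteq V(C)\setminus S$ of four vertices. This set is independent, since there are no edges between $A\setminus B$ and $B\setminus A$, and none between $Q-u$ and $Q'-u$.

The gate $u$ is a valid choice of $v_0$ in Step 2. With that choice, the path of blocks from $v_0$ to $v_1$ begins and ends with translates of $Q$ and $Q'$. These are different blocks, because $v_0v_1$ is not an edge. Hence one component of $C-v$, with vertex set $D$, satisfies $N(v)\cap D=S'$. The pair $\bigl(D,\,(V(C)\setminus D)\cup S'\bigr)$ is the required split. ∎

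By the definition of the index, the assumption on rigid splits in Lemma 4 holds whenever $k>r$.

If $r\ge2$, call a connected graph *tame* when every split with separator $S$ has order at most $1+\rho|S|$. If $r=1$, call it *tame* when it is chordal.

**Lemma 5.** *An abundant graph $C$ without a simple split of order greater than $r$ is tame.*

*Proof.* Let $r\ge2$, and consider a split of order $k$ with separator $S$. If $k\le r$, then $k-1\le\rho k\le\rho|S|$.

If $k>r$, the split is not simple, so $|S|\geq k+1$. Contract the components of $C[S]$ and apply Lemma 4. As $k\ge3$, we obtain $r\ge3$ and $k\le6$. For $k\le5$, we have $(k-1)/|S|\le\frac23\le\rho$. For $k=6$, the separator given by Lemma 4(c) avoids all contracted vertices, so it also defines a simple split of order four of $C$. Hence $r\ge4$, and $(k-1)/|S|\le\frac57\le\rho$.

Now let $r=1$. By Lemma 4(b,c), $K_{2,3}$ is not abundant, so it is not a minor of $C$. Suppose that $C$ has an induced cycle with non-adjacent vertices $x,y$. A shortest path in $C-\{x,y\}$ between the two arcs of this cycle would create a subdivision of $K_{2,3}$. So $\{x,y\}$ separates the arcs, and it is the separator of a simple split of order two. This contradicts the hypothesis. ∎

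### 4.3 Certifying membership

Let $Z\subseteq V(G)$. A *labelled opening* of $G-Z$ is obtained by opening it at any number of vertices. Every vertex is labelled with its neighbourhood in $Z$. The two ends of an opened vertex are also labelled with their signs and with one common type, whose boundary consists of $Z$ and two ends.

A labelled opening is *good* if it is thin and each of its components is of one of two kinds:

* a tame graph without ends;
* an opening $P$, at one vertex, of a component $C$ of $G-Z$, satisfying Lemma 4(b).

**Lemma 6.** *There is a constant $z$, and for every graph on a set $Z$ of at most $z$ vertices there is an MSO sentence $\Psi$, such that the following hold for every graph $G$, where $\Psi$ is the sentence for $G[Z]$.*

* *(a) If a labelled opening of $G-Z$ satisfies $\Psi$, then $G\in\mathcal G$.*
* *(b) If $G\in\mathcal G$, then for some $Z$ with $|Z|\le z$, a good labelled opening of $G-Z$ satisfies $\Psi$.*

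*Proof.* Let $\tau_0$ be a type with boundary $Z$, and let $\Lambda$ be a set of types with boundary $Z$ and two ends. Consider all graphs obtained by gluing along $Z$ a graph of type $\tau_0$ and any number of rings, where the members of each ring have one common type from $\Lambda$. Call $(\tau_0,\Lambda)$ *safe* if all these graphs belong to $\mathcal G$.

The sentence $\Psi$ says that, for some safe pair $(\tau_0,\Lambda)$:

* the components without ends, together with $Z$, have type $\tau_0$;
* every other component has exactly one end of each sign, both labelled with the same $\tau\in\Lambda$, and together with $Z$ it has type $\tau$.

By (K1), a type is determined by finitely many tests of the form $(\cdot)\oplus G'\in\mathcal G$. So $\Psi$ can be written in MSO. If an opening satisfies $\Psi$, undoing it assembles the components with ends into rings of the permitted kind. This proves (a).

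For (b), note that $K_{2,R+1}$ is not abundant, so $\mathcal G$ excludes a planar graph and has bounded treewidth. There are finitely many minor-minimal connected graphs that are not abundant, and each has boundedly many disjoint models in $G$. By (K3), there is a set $Z_0$ of bounded size such that all components of $G-Z_0$ are abundant.

Call a component *wide* if it has a simple split of order greater than $r$. The other components are tame by Lemma 5.

By Lemma 1, boundedly many wide components $C$ are not frequent. Apply Lemma 4 with empty kernel to each of them, and add the vertex $v$ at which it is opened to $Z_0$. Call the resulting set $Z$. The components of $C-v$ are induced subgraphs of $P$, so they are tame by (1) and Lemma 4(b).

Let $C_1,\dots,C_m$ be the frequent wide components. We choose openings $P_1,\dots,P_m$ from Lemma 4 with the following property: $G$ stays in $\mathcal G$ when we glue to it, along $Z_0$, any number of rings, each made of copies of one $P_i$.

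Suppose that $P_1,\dots,P_{i-1}$ have been chosen. Let $G_j\in\mathcal G$ be $G$ together with $j$ rings of length $j$ for each of them. The component $C_i$ is frequent in $G_j-Z_0$. By Lemma 1, we may apply Lemma 4 to $G_j$ with kernel $V(G_j)\setminus V(C_i)$. As $C_i$ has finitely many openings, the same opening $P_i$ is obtained for infinitely many $j$. Since shorter rings are minors of longer ones, $P_1,\dots,P_i$ have the required property.

Open each $C_i$ into $P_i$ and label its ends with the type of $P_i$. The resulting opening is good. Let $\Lambda$ be the set of these types, and let $\tau_0$ be the type of the remaining part.

To check that $(\tau_0,\Lambda)$ is safe, we may assume that all rings have length at least three, since a ring is a minor of the ring obtained by repeating its sequence three times. We can then replace the members of each ring, one at a time, by a fixed $P_i$ of their type. We also replace the part of type $\tau_0$ by the corresponding part of $G$. These replacements do not affect membership in $\mathcal G$, and the final graph is in $\mathcal G$ by the choice of the $P_i$. ∎

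## 5 The algorithm for finite index

Fix $Z$ and a decomposition $(\mathcal T,\chi)$ of $G-Z$ of width at most $w$. Let $H$ be a labelled opening of an induced subgraph of $G-Z$. We write $S_x$ for the set of vertices of $H$ that come from $\chi(x)$, so $|S_x|\le2(w+1)$.

### 5.1 Scaffolds

Fix a sufficiently large constant $c$, and suppose that $H[S_x]$ is thin. A *hub graph* is obtained from a spanning subgraph $J_0$ of $H[S_x]$ by adding an independent set of new, non-isolated vertices called *hubs*. We require that the resulting graph $J$ is thin, has maximum degree at most $c$, and satisfies
$$\mathrm{cc}(J_0)-\mathrm{cc}(J)\le\rho(w+1).\tag{3}$$
A multiset of subsets of $S_x$ is *cheap* if it is contained in the multiset sum of:

* (i) the set of all cliques of $H[S_x]$, including $\emptyset$;
* (ii) at most $c$ sets of size at most $c$;
* (iii) the neighbourhoods of the hubs of one hub graph.

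**Lemma 7.** *A cheap multiset has $O(w)$ members, of bounded size and multiplicity. Given $H[S_x]$, all cheap multisets can be listed in time $2^{O(w)}w^{\rho w}$.*

*Proof.* Thin graphs have bounded degeneracy, so $H[S_x]$ has $O(w)$ cliques, all of bounded size. A hub graph has $O(w)$ vertices and bounded degree. It therefore suffices to list the hub graphs.

Choose $J_0$, and choose a subset of $S_x$ that will contain one *root* from each component of $J$. For each root in turn, choose its component as an unlabelled rooted graph with the hubs marked. By (K2), these choices can be made in $2^{O(w)}$ ways in total.

It remains to identify the other non-hub vertices with vertices of $S_x$. In each component of $J_0$ without a root, name one vertex. By (3), this can be done in at most $(2w+2)^{\rho(w+1)}$ ways. Every further vertex can be taken to be adjacent in $J_0$ to a vertex already named, so it has at most $c$ possible names. ∎

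A *scaffold* of $H$ is a rooted tree decomposition $(T,\beta)$ of $H$ in which every node has a *lifespan*, a non-empty subtree of $\mathcal T$. A node is *alive* at the points of its lifespan. We require that:

* the root has an empty bag and is alive everywhere;
* adjacent nodes have intersecting lifespans;
* for every $x$, the graph $H[S_x]$ is thin, and the bags of the nodes alive at $x$ form a cheap multiset of subsets of $S_x$.

**Lemma 8.** *If $H$ is good, and $r=1$ or $\mathcal T$ is a path, then $H$ has a scaffold.*

*Proof.* Whenever we use a clique $K$ of $H$ as a node, its bag is $K$ and its lifespan is $\{x:K\subseteq S_x\}$.

If $r=1$, then $H$ is chordal, and we use all its cliques. Fix a perfect elimination order, and let $N^+[u]$ consist of $u$ and its later neighbours. Let $K$ be a clique with first vertex $u$. Its parent is $N^+[u]$ if $K\neq N^+[u]$, and $K\setminus\{u\}$ otherwise. This defines a tree decomposition rooted at $\emptyset$. Adjacent bags are nested, so it is a scaffold.

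Now let $r\geq2$ and let $\mathcal T$ be a path. We process the vertices of $H$ in the order in which they are introduced.

*Decomposing a big block $Q$.* At a given time, let $K$ be a component of the subgraph induced by the processed vertices of $Q$. A *flap* of $K$ is a component $D$ of $Q-K$. Every flap is a node, with bag $N_Q(D)\subseteq V(K)$. This bag has size at most $2R$ by Lemma 3(a).

Suppose that the next vertex $v$ of $Q$ is adjacent to the components $K_1,\dots,K_j$, where $0\le j\le2R$. Let $D_i$ be the flap of $K_i$ that contains $v$. The flaps $D_1,\dots,D_j$ *die*. All other flaps of $K_1,\dots,K_j$ remain flaps of the merged component. The remaining flaps of the merged component are *born*, and they are contained in every $D_i$.

Create a node $o_{Q,v}$ with bag $\{v\}\cup\bigcup_iN_Q(D_i)$, and join it to the flaps that die or are born. Its bag contains all their bags.

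By induction, the nodes created so far form a forest with one tree for each component $K$. So in the end they form a tree. Apart from $o_{Q,u}$, every node containing a vertex $u$ has an earlier neighbour containing $u$. An edge $uv$ with $u$ earlier than $v$ is covered by $o_{Q,v}$. We have thus obtained a tree decomposition of $Q$.

The node $o_{Q,v}$ is alive only where $v$ is introduced. A flap $D$ is alive from its birth to its death. Each $u\in N_Q(D)$ has a neighbour in $D$, and this neighbour is not processed before $D$ dies. Hence $u\in S_x$ throughout the lifespan of $D$.

*Assembling the blocks.* Add the clique nodes $\emptyset$, all singletons, and all blocks that are not big. Join $\{v\}$ to each of these blocks that contains $v$, and to all nodes $o_{Q,v}$. Join $\emptyset$ to one singleton in each component of $H$. The result is a tree decomposition of $H$ in which adjacent nodes have intersecting lifespans.

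*Cheapness.* Fix $x$. The clique nodes fall under (i). By Lemma 3(b), the nodes $o_{Q,v}$ alive at $x$ and the flaps that die at $x$ fall under (ii). Let $J_0$ consist of $S_x$ and the edges of $H[S_x]$ that lie in big blocks of $H$. Form $J$ by adding a hub adjacent to $N_Q(D)$ for each remaining alive flap $D$. By Lemma 3, $J$ has bounded degree.

Let $C$ be a component of $H$, and let $K^+$ be a component of its processed part. For a component $D^+$ of $C-K^+$, any two edges between $D^+$ and $K^+$ lie on a common cycle, and hence in one block. So the flaps attached to $K^+$ extend to distinct components $D^+$ of $C-K^+$, with unchanged neighbourhoods. Contracting these components shows that every component of $J$ is a minor of $H$. Thus $J$ is thin.

We prove (3) by considering each component $C$ of $H$ separately. Suppose that $C$ has ends. All neighbours of a hub lie in one big block, so the hubs in $C$ reduce the number of components by at most $\delta_C(S_x\cap V(C))$. By Lemma 4(b), this is at most $\rho$ times the number of vertices of $\chi(x)$ represented in $C$.

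Suppose instead that $C$ is tame. Let $J_1$ be a component of $J$ within $C$, and let $S=V(J_1)\cap S_x$. Let $W$ be the union of the sets $V(D^+)$ over the hubs of $J_1$. Then $(V(C)\setminus W,\,S\cup W)$ is a split of $C$ with separator $S$.

Any two vertices of $S$ are joined by a path whose edges lie in big blocks. Hence every edge of $H[S]$ lies in a big block, and $H[S]=J_0[S]$. Tameness gives $\mathrm{cc}(J_0[S])-1\le\rho|S|$. Summing these bounds proves (3). ∎

### 5.2 Dynamic programming

*Proof of Theorem 2.* For $r=\infty$, use Theorem 1. Otherwise, try all sets $Z$ of at most $z$ vertices. For each of them, we look for a heavy set $Y\subseteq V(G)\setminus Z$ such that a labelled opening $H$ of $G[Y]$ satisfies $\Psi$. We first describe a nondeterministic bottom-up procedure that builds $H$ together with a tree decomposition $(T,\beta)$ of it. Theories are taken up to the quantifier rank of $\Psi$.

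A *state* at $x$ consists of:

* the set $Y\cap\chi(x)$ and the labelled thin graph $H[S_x]$, with one bit for each vertex and each edge;
* the alive nodes, which include the root and whose bags form a cheap multiset (equal bags are distinguished by a bounded index);
* for every alive node $a$, a *claimed* theory and an *accumulated* theory with boundary $\beta(a)$, and a bit saying whether $a$ has a parent.

The claimed theory is meant to be that of the subgraph induced by the bags of $a$ and its descendants. Since $H[S_x]$ has $O(w)$ edges, there are $2^{O(w)}$ choices for the first item. By Lemma 7, there are $2^{O(w)}w^{\rho w}$ states.

At each node of $\mathcal T$ we allow $O(w)$ moves of the following kinds.

* *Create* a node $a$. Guess its claimed theory, let its accumulated theory be that of $H[\beta(a)]$, and set the bits of the edges inside $\beta(a)$.
* *Attach* an alive non-root node $a$ without a parent to another alive node $a'$. Glue the claimed theory of $a$ into the accumulated theory of $a'$ along $\beta(a)\cap\beta(a')$. Set the bits of the vertices in $\beta(a)\setminus\beta(a')$, and reject if one of them was already set.
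* *Close* a node that has a parent and whose two theories agree.

When a vertex is introduced, we guess whether it belongs to $Y$ and how it extends $H[S_x]$. A vertex of $H$ may be forgotten only if it lies in no alive bag and its bit and the bits of its edges are set. Weights are counted when vertices of $Y$ are forgotten.

At a join node, the two states must agree on $H[S_x]$, the alive nodes, and the claimed theories. We glue the accumulated theories and take the disjunction of the bits. We reject if a vertex bit or a parent bit is set on both sides.

A run *accepts* if in the end only the root is alive, its accumulated theory contains $\Psi$, and the graph $T$ formed by all attachments is connected.

In an accepting run, every node except the root has one parent, so $T$ is a rooted tree. Each vertex of $H$ lies in exactly one bag whose parent does not contain it, so its bags form a subtree. All edges are covered. Hence $(T,\beta)$ is a tree decomposition of $H$. By (K5) and induction on $T$, the final accumulated theories are correct, and $H$ satisfies $\Psi$. Lemma 6(a) gives $G[Y\cup Z]\in\mathcal G$.

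Conversely, by Lemmas 6(b) and 8, an optimal solution has the form $Y\cup Z$, where some labelled opening of $G[Y]$ satisfies $\Psi$ and has a scaffold. The scaffold yields an accepting run. When passing to the parent $x$ of the current node of $\mathcal T$, first close the nodes that are not alive at $x$. Then update the bag and create the missing nodes, in both branches if $x$ is a join. Finally, make the attachments due at $x$, having fixed one common point of the two lifespans for each edge of $T$. All intermediate multisets are cheap.

It remains to make the procedure deterministic. Every condition except the connectivity of $T$ depends only on the states. For each state, we store weighted partitions of the alive nodes, recording the components of the part of $T$ built so far. We discard a partition when a node that forms a singleton part is closed.

Whether a continuation makes $T$ connected depends only on the join of two partitions. By (K4), we may therefore keep just $2^{O(w)}$ partitions per state. Each state has $2^{O(w)}$ successors and $2^{O(w)}$ partners at a join. The total time for each $Z$ is $2^{O(w)}w^{\rho w}\cdot n$. ∎

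## 6 Superexponential lower bounds

Throughout this section, $r\ge2$ and $0<\rho'<\rho$. Hidden constants may also depend on $\rho'$.

### 6.1 Codes

**Lemma 9.** *There is an abundant gadget $X$ with a simple split such that the following holds for all large $b$. In time $2^{O(b\log b)}$, one can compute a set of at least $b^{\rho'b}$ arrangements on a common set of at most $b$ terminals, such that $X(\alpha,\alpha')\notin\mathcal G$ for all distinct members $\alpha,\alpha'$. If $\mathcal F$ is connected or $r\ge7$, the kernel can be taken to be empty.*

*Proof.* First let $r=\infty$. Choose an abundant graph $X$ with a simple split of order $k$, where $1-2/k>\rho'$. Let $N=\lfloor b/k\rfloor$.

A pair $(\alpha,\alpha')$ can be recovered from its lift once the terminals are named and the other vertices are coloured by their side of the split. By (K2), the number of pairs whose lift lies in $\mathcal G$ is at most
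$$2^{O(N)}(kN)!=2^{O(N)}N!^k.$$
Regard those with $\alpha\ne\alpha'$ as the edges of a graph on the $N!^{k-1}$ arrangements. Its average degree is at most $2^{O(N)}N!$. The minimum-degree greedy algorithm finds an independent set of size at least $2^{-O(N)}N!^{k-2}$, which exceeds $b^{\rho'b}$ for large $b$.

Now let $r<\infty$. Take a gadget $X$ with kernel $Z$ and a rigid split of order $r$, and let $\nu$ be as in Lemma 1. Let $M$ be a large constant and $N'=\lfloor b/(rM)\rfloor$. Use $M$ disjoint groups of $rN'$ terminals, and choose an arrangement within each group. These choices are words of length $M$ over an alphabet of size $q=N'!^{\,r-1}$.

Every group on which $\alpha$ and $\alpha'$ differ contains a component of $X(\alpha,\alpha')-Z$ that is the body of a proper lift. Such lifts are not abundant. By Lemma 1, $X(\alpha,\alpha')\notin\mathcal G$ whenever the words differ in more than $\nu^2$ positions. Greedy selection gives at least
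$$2^{-M}q^{M-\nu^2}=b^{(\rho(1-\nu^2/M)-o(1))b}$$
words at pairwise distance greater than $\nu^2$. This suffices for large $M$.

It remains to remove the kernel. If $7\le r<\infty$, apply Lemma 4 to the body of $X$ with empty kernel. Conclusion (c) fails, so some abundant graph has a rigid split of order $r$.

If $\mathcal F$ is connected, then $\mathcal G$ is closed under disjoint union. The body of $X$ has a big block by (1). An edge from the body to $Z$ would therefore put all flowers in $\mathcal G$ and give $r=\infty$. So there is no such edge. A proper lift is then abundant exactly when its body is, and $Z$ can be dropped. ∎

We call the arrangements given by Lemma 9 *codewords*.

### 6.2 The general construction

A *network* is a sequence of *selectors* together with a set of *channels*. Each channel joins two distinct selectors, and each selector has at most six channels. A selector has a non-empty list of *options*, each of which assigns a codeword to every channel of that selector. The network is *satisfiable* if one option per selector can be chosen so that the two codewords on every channel agree. A channel *spans* its two selectors and all selectors between them.

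**Lemma 10.** *Suppose that every selector of a network is spanned by at most $q$ channels. In polynomial time, one can construct an equivalent instance of $\mathcal F$-M-Deletion with a path decomposition of width $(q+O(1))b$. All vertices outside the kernel of $X$ have weight one.*

*Proof.* Let $C$ and $Z$ be the body and kernel of $X$. Let $\kappa\geq1$ be the largest integer such that the disjoint union $X^j+jK_\kappa$ belongs to $\mathcal G$ for all $j$. Choose $h$ with
$$X^h+hK_{\kappa+1}\notin\mathcal G\qquad\text{and}\qquad K_{h,h}\notin\mathcal G .$$

*Construction.* Start with $Z$ and a separate set of terminals for every channel. Terminals are joined to $Z$ as in a lift.

The *payload* of an option is defined channel by channel. At the first selector of a channel, take the copies of $X[A\cup Z]$ prescribed by the codeword of the option. At the second selector, take the prescribed copies of $X[B\cup Z]$. The payload consists of the new vertices of these copies, attached to the terminals and to $Z$.

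A *cell* consists of $h$ copies of $K_\kappa$, of $h$ copies of $C$ attached to $Z$, and possibly of a payload. We add isolated vertices so that all cells have the same size $\lambda=O(b)$, with $\lambda\geq3h$.

A selector with $m$ options gets $m$ *columns*. Column $j$ contains:

* a cell $O_j$ with the payload of option $j$;
* a cell $O_j^{\leftarrow}$ without payload, if $j>1$;
* a cell $O_j^{\rightarrow}$ without payload, if $j<m$.

Distinct cells of a column are completely joined, and so are $O_j^\rightarrow$ and $O_{j+1}^\leftarrow$.

The final graph consists of $h^2+h$ *replicas* of this construction, all sharing $Z$. The budget is the total size of the columns minus $\lambda$ per column. The vertices of $Z$ get a weight exceeding the budget.

We traverse the replicas, selectors, and columns in order. A bag contains $Z$, two consecutive columns, and the terminals of the channels that span the current selector. This gives the stated width.

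*A satisfiable network gives a solution.* If a selector chooses option $j$, keep
$$O_1^\rightarrow,\dots,O_{j-1}^\rightarrow,\;O_j,\;O_{j+1}^\leftarrow,\dots,O_m^\leftarrow$$
and delete its other cells. This meets the budget. Every channel contributes a lift of the form $X(\alpha,\alpha)$. The remaining graph is therefore a subgraph of some $X^i+iK_\kappa$, and it belongs to $\mathcal G$.

*A solution gives a satisfiable network.* Let $Y\supseteq Z$ be the set of kept vertices. A *clash* consists of a copy of $K_{\kappa+1}$ and a disjoint copy of $C$ attached to $Z$, both inside $Y\setminus Z$. By the choice of $h$, there are fewer than $h$ disjoint clashes.

The *surplus* of a column is its number of kept vertices minus $\lambda$. By the budget, the sum of all surpluses is at least the number of deleted terminals.

Call a column *mixed* if its surplus is non-negative and $Y$ meets two of its cells. In a mixed column, some cell keeps at least $h$ vertices. Since $K_{h,h}\notin\mathcal G$, the other cells together keep fewer than $h$. So the surplus is less than $h$, and the first cell has lost fewer than $h$ vertices. It therefore keeps a whole $K_\kappa$ and a whole copy of $C$. With one vertex of another cell, these form a clash.

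Thus fewer than $h$ columns are mixed, and the positive surpluses add up to less than $h^2$. It follows that fewer than $h^2$ replicas contain a deleted terminal or a column of negative surplus. Fewer than $h$ replicas contain a clash. Hence some replica has none of these.

In this replica, all terminals are kept and every column keeps exactly one whole cell. The cells $O_j^\rightarrow$ and $O_{j+1}^\leftarrow$ are never both kept, as they would contain a clash. Since $O_1^\leftarrow$ and $O_m^\rightarrow$ do not exist, every selector keeps some $O_j$. Choose one such option per selector. If a channel receives codewords $\alpha$ and $\alpha'$, then $X(\alpha,\alpha')$ is a subgraph of the kept graph. By Lemma 9, $\alpha=\alpha'$. ∎

### 6.3 The reductions from and to 3-SAT

*Proof of Theorem 3.* Let $\varphi$ be a 3-CNF formula with a path decomposition of width $p$, which we may assume to be large. Assign the variables to $p+1$ one-bit registers so that variables in a common bag use different registers. The decomposition becomes a sequence of operations of two kinds: overwrite a register by an arbitrary bit, or test a clause on at most three registers. The formula is satisfiable exactly when some execution passes all tests.

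Divide the registers into $q=\lceil\log p\rceil$ groups of at most $\ell=\lceil(p+1)/q\rceil$ registers. Let $b$ be least with $b^{\rho'b}\ge2^\ell$. Then
$$b=(1+o(1))\frac{\ell}{\rho'\log p},$$
and the contents of a group can be encoded by a codeword.

Create a selector for each operation. For each group, join by a channel every two consecutive operations that touch it. The options of a selector are the legal combinations of contents of its groups before and after the operation. There are $2^{O(\ell)}$ options per selector, and each selector is spanned by at most $q+3$ channels.

Lemmas 9 and 10 now produce, in time $2^{O(p/\log p)}|\varphi|^{O(1)}$, an equivalent instance of width $w\le(q+O(1))b$. Hence
$$w\log w\le(1+o(1))\,p/\rho'.$$
An algorithm running in time $w^{cw}n^{O(1)}$ therefore gives $\gamma\le c/\rho'$. Letting $\rho'$ tend to $\rho$ proves (a).

An algorithm as in (b) would solve 3-SAT in time $2^{p/g(p)}|\varphi|^{O(1)}$ for a computable, non-decreasing, unbounded function $g$. Consider an instance of $k$-Clique with $N$ vertices. Encode the choice of $k$ vertices by $k\lceil\log N\rceil$ variables, and forbid each invalid name or pair by a clause. Split the long clauses using auxiliary variables. The resulting formula has polynomial size and a path decomposition of width $p=k\lceil\log N\rceil+O(1)$.

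If $g(p)\geq k$, the algorithm takes time $N^{O(1)}$. Otherwise, $p$ is bounded by a computable function of $k$. So Clique is fixed-parameter tractable, which proves (b). The claim about unit weights follows from the last sentences of Lemmas 9 and 10. ∎

*Proof of Theorem 4.* The lower bound is Theorem 3(a). For the upper bound, run the algorithm of Theorem 1 nondeterministically along the path decomposition, keeping a single table entry. We store this entry as follows:

* the position of its unlabelled graph in the list from (K2), and its boundary as a set, using $O(w)$ bits;
* for each of the $w+1$ positions in the bag, a register of $\log w+O(1)$ bits that names the corresponding vertex of the listed graph, if there is one;
* its weight, using $O(\log n)$ bits.

In a transition, we first scan the registers to find the vertex to be forgotten, or the neighbourhood of the new vertex, as a subset of the listed graph. We apply Lemma 2 to the modified listed graph. The next graph and the renumbering of the boundary then depend on only $O(w)$ bits. Finally, we update the registers one at a time.

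Each of these steps relates $O(w+\log n)$ old and new bits, so it can be expressed by $2^{O(w)}n^{O(1)}$ clauses. We add a test of the final weight and split the long clauses. This gives an equivalent 3-CNF formula of size $2^{O(w)}n^{O(1)}$, with a path decomposition of width $w\log w+O(w+\log n)$. For every $\varepsilon>0$, it can be decided in time $w^{(\gamma+\varepsilon)w}n^{O(1)}$. ∎

*Proof of Corollary 1.* Disjoint unions of flowers are outerplanar. Disjoint unions of graphs $K_{2,k}$ have pathwidth at most two and treedepth at most three. This proves the first two items.

Let $H$ be connected. If $\{H\}$ has finite index, then $H$ is a minor of some flower and of some $K_{2,k}$. By the first fact, $H$ has a vertex $u$ such that the components of $H-u$ are paths on at most three vertices, attached to $u$ only at their endpoints. By the second, $H$ has a vertex cover of size at most two.

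If at most one of these paths has an edge, then $H$ is a minor of some $\mathsf{banner}_s$. Otherwise, exactly two paths have an edge, and the cover consists of one vertex of each. These two vertices are the only neighbours of $u$. Hence $H=P_5$, which is a subgraph of $\mathsf{banner}_1$. This proves the third item, and the running times follow from Theorems 1 and 3.

Finally, consider graphs whose components have at most $r+2$ vertices. A split of order $k\ge2$ needs at least $k+2$ vertices, so the index is at most $r$. The split of $K_{2,r}$ is rigid, because a proper lift has at least $2(r+2)$ vertices. ∎

## 7 Conclusions and further research

Under the pw-SETH, the pathwidth exponents of weighted deletion to minor-closed classes are exactly $0,\frac12,\frac23,\frac34,\dots$ and $1$. At the two extreme values, the treewidth exponent is the same. Assuming only $\mathsf{FPT}\ne\mathsf{W[1]}$, single-exponential dependence on treewidth is possible exactly for index one.

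The main remaining question is the treewidth exponent for $2\le r<\infty$. At a join node a cycle may alternate between three parts of the graph, and we expect that algebraic methods are needed to match the pathwidth bound. A second question is whether undeletable vertices are really needed for disconnected collections of index at most six. Finally, we have not treated topological minors. There the counting bound (K2) fails already for subcubic graphs, and we do not know whether a universal exponent exists.
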